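# Uniform Calculation of Spin Tunneling Effects through the Critical Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract**

The level splitting of a biaxial spin $s$ in a field along its medium axis is shown to equal that of a quartic double well with renormalised parameters, multiplied by an explicit interference factor. The relative error is smaller than any power of $1/s$. It is uniform in the field and in the level, including the top of the lower barrier and the critical field at which the wells merge. For low-lying levels we obtain an explicit formula, with relative error $O(1/s)$ at fixed anisotropy, which holds from zero field through the critical field.

&nbsp;

Instanton and WKB calculations of a level splitting both assume that the action of the barrier is large. In a magnetic particle, however, one applies a transverse field precisely in order to lower the barrier, and at a critical field the two wells merge. The usual splitting formulae then tend to zero, whereas the true level spacing grows like $s^{2/3}$. It is therefore desirable to have one formula with a controlled *relative* error, whether the splitting is exponentially small or not.

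For well separated wells much is known. Enz and Schilling [1] calculated the ground state splitting with instantons. Liang, Müller-Kirsten, Shurgaia and Zimmerschied [2] obtained a formula for excited states at strong hard-axis anisotropy by comparison with the Mathieu equation. Later work used exact particle mappings, periodic instantons and discrete WKB methods, and included half-integer spins [3–6]. Garg [4] states the limitation explicitly: the relative distance from the critical field must be much larger than $s^{-2/3}$. Inside this window, finite-size scaling and a reduction to the quartic oscillator are known from the Lipkin–Meshkov–Glick model [7]. That reduction does not reproduce the exponentially small splitting at a finite distance from the critical field. We know of no formula which covers both regimes.

In the following we prove such a formula. Eq. (18) holds to all orders and for all levels below the higher of the two barriers. Eq. (25) is its explicit form for a fixed level. We use the comparison equation method [8] and Wronskians in the manner of Herring [9]. The main difficulty is that the remainder of a comparison equation is much larger than the splitting. We overcome it by using the fact that the boundary data of an eigenfunction cannot vanish, even under complex perturbations.

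We consider the Hamiltonian of ref. [2],

$$\hat H=-A\hat S_x^2+B\hat S_z^2-h\hat S_y,\qquad A,B>0,\quad h\ge0, \tag{1}$$

with levels $E_0\le E_1\le\dots$ and splittings $\Delta_n=E_{2n+1}-E_{2n}$. We set

$$J=s+\tfrac12,\quad b=\frac BA,\quad a=\frac h{2AJ},\quad \xi=\frac{Ja}{\sqrt b},\quad \sigma=(-1)^{2s},\quad \epsilon=\frac{\sqrt{1+b}}J. \tag{2}$$

The critical field is $a=1$. We fix any $\delta\in(0,\frac12]$ and assume that $s$ is large and

$$\delta\le b\le s^{2-\delta},\qquad 0\le a\le1/\delta. \tag{3}$$

Thus $\epsilon\to0$, and $b$ is bounded by a power of $1/\epsilon$. The letters $c,C$ denote positive constants independent of $s,a,b$.

We first recall the exact particle mapping [3]. On the span of $\exp(ij\theta)$, $j=-s,\dots,s$, the spin is represented by

$$\hat S_x=s\sin\theta+\cos\theta\,\partial_\theta,\qquad \hat S_y=s\cos\theta-\sin\theta\,\partial_\theta,\qquad \hat S_z=i\partial_\theta. \tag{4}$$

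For an eigenfunction $\Psi$ with energy $E$ put

$$y=\cos\theta,\qquad dx=\sqrt{\frac{1+b}{b+y^2}}\,d\theta,\qquad \psi=(b+y^2)^{-s/2}\exp\Big(\xi\arctan\frac y{\sqrt b}\Big)\Psi .$$

Substitution gives, without approximation,

$$\epsilon^2\psi''=(w^2-e+\epsilon^2r)\psi, \tag{5}$$

where primes denote $x$ derivatives and

$$w=(y-a)\sqrt{\frac{1+b}{b+y^2}},\qquad r=\frac b{4(b+y^2)},\qquad e=\frac E{AJ^2}+1+a^2+\frac b{4J^2}. \tag{6}$$

Note that $c\le r\le\frac14$. We work on $0\le\theta\le\pi$, which corresponds to $0\le x\le L$. At the two ends $w^2$ equals $(1-a)^2$ and $(1+a)^2$. For $a<\min(1,b)$ these are the tops of the two barriers. We consider all doublets with $e_{2n+1}\le(1+a)^2-\delta$.

The eigenfunctions are even or odd in $\theta$. For $h>0$ no levels cross [10]. For $h\to\infty$ the $k$th eigenfunction tends to $\cos^{2s-k}\frac\theta2\,\sin^k\frac\theta2$. Hence $E_k$ has parity $(-1)^k$, and we extend this labelling to $h=0$ by continuity.

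Each eigenfunction is $1$, $\sin\theta$, $\cos\frac\theta2$ or $\sin\frac\theta2$ times a polynomial in $y$ of degree less than the dimension of its parity sector. By Sturm's theorem these are therefore the lowest solutions of eq. (5) with their boundary conditions. In particular the even and odd members $\psi_+,\psi_-$ of the $n$th doublet, with energies $e_+\le e_-$, have $n$ nodes in $(0,L)$. They obey Neumann and Dirichlet conditions respectively at $x=0$. At $x=L$ the conditions are the same for integer $s$ and are interchanged for half-integer $s$.

The interference of the two barriers can be extracted exactly. The $\theta$-Wronskian of $\Psi_+$ and $\Psi_-$ is an even trigonometric polynomial of degree at most $2s-1$. Hence $W=\psi_+\psi_-'-\psi_-\psi_+'$ has the form

$$W(y)=(b+y^2)^{\frac12-s}\exp\Big(2\xi\arctan\frac y{\sqrt b}\Big)\times(\text{polynomial in }y\text{ of degree}\le2s-1). \tag{7}$$

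It extends to all real $y$, and $W(-\infty)=-\sigma\exp(-2\pi\xi)W(+\infty)$. Eq. (5) gives

$$\epsilon^2\,\frac{dW}{dy}=(e_--e_+)\,g(y),\qquad g\,dy=-\psi_+\psi_-\,dx . \tag{8}$$

The function $g$ is analytic on the real axis and is $O(y^{-2})$ at infinity. Integrating over $(-\infty,1)$ and $(1,\infty)$ and eliminating $W(\pm\infty)$, we obtain

$$\epsilon^2\big[1+\sigma\exp(-2\pi\xi)\big]W(1)=(e_--e_+)\Big[\int_{-\infty}^1g\,dy-\sigma\exp(-2\pi\xi)\int_1^\infty g\,dy\Big]. \tag{9}$$

We now transform eq. (5) into the equation of the quartic double well,

$$\epsilon^2\ddot f=Uf,\qquad U=(t^2-m)^2-l, \tag{10}$$

where dots denote $t$ derivatives. With $\psi=t'^{-1/2}f(t(x))$ this requires

$$t'^2\,U(t)-\tfrac12\epsilon^2\{t,x\}=w^2-e+\epsilon^2r, \tag{11}$$

where $\{t,x\}$ is the Schwarzian derivative. We need an odd increasing $t(x)$ which stays regular when turning points coalesce.

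Put $z=t^2$, $u=\tan^2\frac\theta2$ and $\beta=(b-1)/(b+1)$. At $\epsilon=0$, eq. (11) reads

$$\frac{(z-m)^2-l}{4z}\,dz^2=\frac{Q(u)}{uP(u)^2}\,du^2,\qquad P=1+2\beta u+u^2,\quad Q=[1-a-(1+a)u]^2-eP . \tag{12}$$

We let the parameters range over the compact set

$$0\le a\le1/\delta,\qquad \frac{\delta-1}{\delta+1}\le\beta\le1,\qquad \max(a-1,0)^2\le e\le(1+a)^2-\frac\delta2 .$$

There $Q$ has a positive leading coefficient and real zeros $u_1\le u_2$, with $u_2\ge0$. Also $P>0$ on the interval $I$ spanned by $0,u_1,u_2$. For $\beta=1$ this holds because $u_1>-1$.

The three points $0,u_1,u_2$ divide $I$ into two segments. We measure their lengths with the square root of the modulus of eq. (12). We choose $z_{1,2}=m\mp\sqrt l$ so that $0,z_1,z_2$ are ordered in the same way and give the same two lengths.

These two action conditions have exactly one solution. Indeed, the lengths are homogeneous of degree $3/2$ in $(z_1,z_2)$. For either ordering their ratio increases strictly from $0$ to $\infty$ with $|z_1|/z_2$. For $z_1\ge0$ this is evident from the integrals, and for $z_1\le0$ it follows on rescaling each segment to $[0,1]$.

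Equating lengths now defines an increasing map $z(u)$. At each of the three points, coincident or not, both sides of eq. (12) have the same order $j\ge-1$. The length measured from such a point $u_*$ is $|u-u_*|^{1+j/2}$ times a positive analytic function, and likewise for $z$. Hence $z(u)$ is analytic near $I$, with positive derivative.

To control the dependence on parameters we linearise. A variation $\delta t=v=tV(z)$, together with variations of $m$ and $l$, changes $U\,dt^2$ by $dt^2$ times

$$2\dot vU+v\dot U-2(z-m)\delta m-\delta l=4\Pi V_z+2\Pi_zV-2(z-m)\delta m-\delta l,\qquad \Pi=zU. \tag{13}$$

Take a thin ellipse around $z(I)$. Consider functions holomorphic inside it and continuous up to the boundary, and require the same of $V_z$. Differentiation has Fredholm index $1$, multiplication by the cubic $\Pi$ has index $-3$, and the term $2\Pi_zV$ is compact. With the two unknowns $\delta m,\delta l$, the map (13) therefore has index zero. It sends $V=z^j$ to $(4j+6)z^{j+2}$ plus lower powers, so its closed range contains all polynomials. It is thus an isomorphism, whether or not the zeros of $\Pi$ coincide.

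The implicit function theorem gives analytic families of solutions $(z,m,l)$ near every parameter value. By uniqueness they agree with the solution just constructed. Each higher order of eq. (11) in $\epsilon^2$ equates the expression (13) to a known holomorphic function, and so also has a unique analytic solution. We truncate at order $K\ge1$:

$$m(e)=\sum_{j=0}^K\epsilon^{2j}m^{(j)}(e),\qquad l(e)=\sum_{j=0}^K\epsilon^{2j}l^{(j)}(e), \tag{14}$$

and similarly for $t$. The coefficients also depend on $a$ and $\beta$. By compactness the following hold uniformly on $0\le u\le u_2+c$. Eq. (11) and its $e$ derivative are satisfied up to $O(\eta)$, where $\eta=\epsilon^{2K+2}$. The weight $\rho=t'^{-2}$ lies between two positive constants.

Let $\lambda_0(\mu)<\lambda_1(\mu)<\dots$ be the eigenvalues of $-d^2/d\tau^2+(\tau^2-\mu)^2$ on the line. The quantisation condition of eq. (10) is

$$F_k(e)\equiv l(e)-\epsilon^{4/3}\lambda_k\big(\epsilon^{-2/3}m(e)\big)=0. \tag{15}$$

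We denote the eigenfunctions of the quartic problem, normalised on $t\ge0$, by $\varphi_k$.

We need four estimates to pass from eq. (15) to the spin. We call a quantity *negligible* if it is $O(\eta^\alpha\epsilon^{-C})$, with exponents $\alpha>0$ and $C$ independent of $K$. Since $K$ is arbitrary, negligible errors can be made smaller than any power of $\epsilon$.

(i) *Amplitudes.* Let $\epsilon^2f''=Yf$ on an interval of length $O(\log1/\epsilon)$. Suppose that $-\epsilon^{-C}\le Y\le\epsilon^2$ and that $Y$ has a bounded number of monotone pieces. With $\Omega=|Y|+\epsilon^2$, the function $\mathcal E=\epsilon^2|f'|^2+\Omega|f|^2$ satisfies

$$|\mathcal E'|\le\big(3+|\Omega'|/\Omega\big)\,\mathcal E .$$

So $|f|+|f'|$ varies by at most a power of $\epsilon$.

In a forbidden region, a solution obeying our boundary conditions grows in modulus towards the well. It does so exponentially where $Y\ge c$. Hence a normalised eigenfunction has $|f|+|f'|\ge\epsilon^C$ throughout its allowed interval.

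(ii) *Spacings.* Bounded eigenvalues of the quartic problem with equal parity differ by at least $\epsilon^C$. To see this, integrate from $t=0$ and from $t=\infty$ to the minimum of the potential. The Prüfer angle of each solution at that point changes with $l$ at the rate $\epsilon^{-2}\int f^2dt/(f^2+\dot f^2)$. By (i) this is at most $\epsilon^{-C}$. Between consecutive eigenvalues the difference of the two angles changes by $\pi$.

(iii) *Boundary data.* Add to $U$ a real potential $R$ with $\sup|R|$ negligible. Let $f$ be the perturbed $k$th eigenfunction, normalised by $\langle\varphi_k,f\rangle=1$. Then $\|f-\varphi_k\|$ is negligible. Moreover the nonzero datum, $f(0)$ or $\dot f(0)$, equals that of $\varphi_k$ up to a negligible *relative* error.

For the proof replace $R$ by $\zeta R$. By (ii), $f$ is analytic in $\zeta$ and bounded in norm for $|\zeta|\le\zeta_0=\epsilon^C/\sup|R|$. This gives the first assertion. The datum $p(\zeta)$ never vanishes in this disc, since otherwise $f\equiv0$. The differential equation gives $|p(\zeta)|\le\epsilon^{-C}$. Half the norm of $\varphi_k$ lies in a fixed bounded interval, so Gronwall's inequality gives $|p(0)|\ge\exp(-C/\epsilon)$. The Borel–Carathéodory inequality for $\log p$ now yields

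$$\big|\log[p(1)/p(0)]\big|\le C/(\epsilon\zeta_0),$$

which is negligible.

(iv) *Continuation.* Let $\psi$ be the $k$th spin eigenfunction. Perform the transformation at an energy $e$ with $|e-e_k|=O(\eta')$, where $\eta'\ge\eta$ is negligible. Then $f=t'^{1/2}\psi$ solves $\epsilon^2\ddot f=(U+R)f$, with $R=O(\eta')$, on an interval $[0,T]$. We can fix $T_0<T_1<T_2<T$, at distances of order one, with $U\ge c$ for $t\ge T_0$. We claim that on $[0,T_0]$, $f$ coincides with the $k$th eigenfunction of a half-line problem as in (iii), with eigenvalue $l(e)$ and perturbation $O(\eta')$.

Let $q_1=-\epsilon\dot f/f$, and let $q_0$ be the same expression for the solution of eq. (10) which decays at infinity. On $[T_0,T]$ we have $q_0\ge c$ and $q_1\ge-C\epsilon$. Both are bounded on $[T_0,T_2]$, since a large value would make the Riccati equation blow up before $T$. Their difference $q=q_1-q_0$ satisfies

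$$\epsilon\dot q=(q_0+q_1)q-R.$$

Integrating to the left from $T_2$ gives $q=O(\eta')$ on $[T_0,T_1]$.

Now continue $f$ with logarithmic derivative $-(q_0+\chi q)/\epsilon$, where the smooth cutoff $\chi$ falls from $1$ to $0$ on $[T_0,T_1]$. The continued function decays and has no new nodes. It solves the equation with potential

$$U+\chi R-\epsilon\dot\chi q-\chi(1-\chi)q^2 .$$

This proves the claim. In particular, the min-max principle gives $F_k(e_k)=O(\eta)$.

We next determine the slope of $F_k$. Differentiate eq. (11) with respect to $e$ at fixed $x$, and regard $v=\partial_et$ as a function of $t$. This gives

$$\rho=l_e+2m_e(t^2-m)-\big[2\dot vU+v\dot U-\tfrac12\epsilon^2\dddot v\big]+O(\eta). \tag{16}$$

Suppose that $|F_k|$ is small, and take the expectation value in $\varphi_k$. Cutting off $v$ and $\rho$ beyond $T_0$ causes exponentially small errors only. The function $Z=\varphi_k^2$ satisfies $\epsilon^2\dddot Z=4(U+F_k)\dot Z+2\dot UZ$. Integration by parts, with $v$ odd and $Z$ even, shows that the bracket has expectation value $-2F_k\langle\dot v\rangle$. By the Feynman–Hellmann formula the first two terms give $dF_k/de$. Hence

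$$\frac{dF_k}{de}=\langle\rho\rangle+O(|F_k|+\eta). \tag{17}$$

Every zero of $F_k$ thus has positive slope, so there is at most one in our energy interval. Since $r\ge c$, the level $e_k$ lies at least $c\epsilon^2$ above the lower end of that interval. Eq. (17) and (iv) therefore give a zero $\hat e_k=e_k+O(\eta)$. Second order perturbation theory and (ii) also give $d^2F_k/de^2=O(\epsilon^{-C})$.

We now compare $e_--e_+$ with $\hat e_--\hat e_+$. Suppose first that $e_--e_+\ge\eta^{1/2}$. Then the two differences agree up to a relative error $O(\eta^{1/2})$.

In this case $a\ge\delta/8$. Otherwise $e_\pm\le(1-a)^2-\delta/2$, and both ends of $[0,L]$ lie deep in forbidden regions. We could then pass from the boundary conditions of $\psi_+$ to those of $\psi_-$ through repulsive Robin conditions. The eigenvalue changes with the Robin angle at the rate $\epsilon^2(\psi^2+\psi'^2)$, evaluated at the end concerned for normalised $\psi$. This rate is exponentially small, which contradicts $e_--e_+\ge\eta^{1/2}$. Hence $\xi\ge a/\epsilon\ge c/\epsilon$, and $\exp(-2\pi\xi)$ is negligible.

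Suppose now that $e_--e_+<\eta^{1/2}$. For normalised $\psi_\pm$ the data at $x=L$ are exponentially small. Eq. (8) then shows that $W(1)=\psi_+(0)\psi_-'(0)$ is negligible. By (i), the point $x=0$ cannot be allowed for both states. Therefore $a<1$ and $e_\pm\le(1-a)^2+\eta^{1/2}$.

On the rays $y\ge1$ and $y\le-1$, the coordinate $x$ moves in the imaginary direction, through a distance $O(1+\log(1+b))$. This reverses the sign of the right side of eq. (5). On both rays $w^2\ge(1-a)^2$, so (i) applies and gives

$$\int_1^\infty|g|\,dy\le\epsilon^{-C}|W(1)|,\qquad \int_{-\infty}^{-1}|g|\,dy=O\big(\exp(-c/\epsilon)\big).$$

Both integrals are negligible.

It remains to evaluate $W(1)$ and $\int_{-1}^1g\,dy$. We transform both states at the same energy $\hat e_-$. Let $\varphi_\pm$ be the corresponding quartic eigenfunctions, and normalise $\psi_\pm$ as in (iii) and (iv). The quartic splitting is $G=F_{2n}(\hat e_-)=O(\eta^{1/2})$, and Green's formula reads

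$$\epsilon^2\varphi_+(0)\dot\varphi_-(0)=G\,\langle\varphi_+,\varphi_-\rangle .$$

So one of the two boundary data is negligible. Subtract a negligible multiple of a fixed smooth function from that state so that it obeys the other boundary condition. The result is an approximate eigenfunction of the opposite parity. By (ii), $\|\varphi_+-\varphi_-\|$ is negligible for a suitable choice of sign.

The Wronskian is invariant under the transformation, and $\psi_+\psi_-dx=\rho f_+f_-dt$. Using (iii), (iv) and eq. (17), we obtain the following, each with negligible relative error:

$$\epsilon^2W(1)=G,\qquad \int_{-1}^1g\,dy=\langle\rho\rangle,\qquad G=\langle\rho\rangle(\hat e_--\hat e_+).$$

We insert these into eq. (9). Together with the first case this proves our first result.

**For every $N$ there is an order $K$ in eq. (14) such that**

$$\boxed{\ \Delta_n=AJ^2\big[1+\sigma\exp(-2\pi\xi)\big]\,(\hat e_{2n+1}-\hat e_{2n})\,\big[1+O(\epsilon^N)\big]\ } \tag{18}$$

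**where $\hat e_k$ is the unique root of eq. (15). The error is uniform in the range (3) and over all doublets with $e_{2n+1}\le(1+a)^2-\delta$.**

The relative accuracy persists as $h\to0$ for half-integer spin, where both sides vanish.

We now make eq. (18) explicit for fixed $n$ and $0\le a\le1+M\epsilon^{2/3}$, with any fixed $M$. Trial functions concentrated at the minimum show that $e_{2n+1}\to0$, so eq. (18) applies. Near $e=0$ write

$$m=m_0+m_1e+O(e^2+\epsilon^2),\qquad l=l_1e+O(e^2+\epsilon^2).$$

The coefficients are analytic at $a=1$. It suffices to calculate them for $a=\cos\theta_0<1$ and continue analytically. At $e=\epsilon=0$, eqs. (11) and (16) become

$$(m_0-t^2)\,t'=w,\qquad \rho=l_1-2(m_0-t^2)\Big(m_1+\frac d{dt}\big[(m_0-t^2)v\big]\Big). \tag{19}$$

Integrating the first equation from the barrier top to the minimum gives

$$\mu_0\equiv\epsilon^{-2/3}m_0=\Big(\frac{3S}4\Big)^{2/3},\qquad S=2J\Big[\operatorname{artanh}\frac{\sin\theta_0}{\sqrt{1+b}}-\frac a{\sqrt b}\arctan\Big(\sqrt{\frac b{1+b}}\tan\theta_0\Big)\Big]. \tag{20}$$

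Here $S$ is the action of the lower barrier. For $a>1$ the continuation of $\mu_0$ is negative.

At the minimum $w'=-\sin\theta_0$, so $l_1=\rho=2\sqrt{m_0}/\sin\theta_0$. Dividing the second of eqs. (19) by $m_0-t^2$ and integrating gives

$$-2m_1\sqrt{m_0}=\lim_{\theta\to\theta_0}\Big[\int_0^\theta\frac{d\theta}{\cos\theta-a}-l_1\int_0^{t(\theta)}\frac{dt}{m_0-t^2}\Big]=-\frac{\log X}{2\sin\theta_0},$$

so that

$$\gamma\equiv\epsilon^{2/3}\frac{m_1}{l_1}=\frac{\log X}{8\mu_0},\qquad X=\frac{3S\,(a^2+b)}{2J\sqrt{1+b}\,(1-a^2)^{3/2}}. \tag{21}$$

By analyticity, $\gamma=O(\epsilon^{2/3})$ and $\mu_0=O(\epsilon^{-2/3})$.

Let $D_n=\lambda_{2n+1}-\lambda_{2n}$ and $\bar\lambda_n=(\lambda_{2n+1}+\lambda_{2n})/2$. From here on primes denote $\mu$ derivatives. We use the classical results [11], valid for fixed $n$ as $\mu\to\infty$,

$$\bar\lambda_n\sim2(2n+1)\sqrt\mu,\qquad D_n\sim\frac{8\sqrt\mu}{\sqrt{2\pi}\,n!}\,(16\mu^{3/2})^{n+\frac12}\exp\big(-\tfrac43\mu^{3/2}\big). \tag{22}$$

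We also need derivatives. For $\mu$ bounded below, $\langle\mu\rangle=1+|\mu|$ and $k=2n,2n+1$,

$$\frac{d^j\lambda_k}{d\mu^j}=O\big(\langle\mu\rangle^{\frac12-j}\big)\quad(j=0,1,2),\qquad \frac{d^j\log D_n}{d\mu^j}=O\big(\langle\mu\rangle^{\frac32-j}\big)\quad(j=1,2). \tag{23}$$

Only large $\mu$ needs proof. By scaling, the operator is $\mu^2[-\mu^{-3}\partial_\tau^2+(\tau^2-1)^2]$. Replacing $\mu$ by a complex $\tilde\mu$ with $|\tilde\mu/\mu-1|\le c_n$ is a small relatively form-bounded perturbation of the bracket. In each parity sector the lowest eigenvalues are approximately in the ratio $1:3:5:\dots$. So $\lambda_k$ is analytic and $O(\sqrt\mu)$ in this disc.

Moreover $D_n$ has no zero in the disc, because the decaying solution cannot obey both boundary conditions at the origin. Eq. (22) and the Borel–Carathéodory inequality bound $\log D_n$ by $C\mu^{3/2}$ in the disc of half the radius. Cauchy's estimates now give eq. (23).

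For a sufficiently large constant $C$, eq. (23) shows that $F_k>0$ at $e=C\epsilon^{4/3}\langle\mu_0\rangle^{1/2}$. Hence $\hat e_\pm=O(\epsilon)$. In this range we use $\nu=\epsilon^{-4/3}l(e)$ as variable and put $\mu=\epsilon^{-2/3}m(e)$. Then

$$\mu=\mu_0+\gamma\nu+O(\epsilon^{4/3}),\qquad \frac{d\mu}{d\nu}=\gamma+O(\epsilon^{5/3}),\qquad \frac{de}{d\nu}=\frac{\epsilon^{4/3}}{l_1}\big[1+O(\epsilon)\big]. \tag{24}$$

The two roots satisfy $\nu_+=\lambda_{2n}(\mu_+)$ and $\nu_-=\lambda_{2n+1}(\mu_-)$. By eqs. (23) and (24), $\mu_\pm-\mu_0=O(\epsilon^{1/3})$. The mean of $\mu_\pm$ is $\mu_*+O(\epsilon^{4/3})$, where

$$\mu_*=\mu_0+\gamma\bar\lambda_n(\mu_0).$$

We have identically

$$\nu_--\nu_+=\big[\bar\lambda_n(\mu_-)-\bar\lambda_n(\mu_+)\big]+\tfrac12\big[D_n(\mu_-)+D_n(\mu_+)\big].$$

The first bracket equals $[\gamma\bar\lambda_n'(\mu_0)+O(\epsilon)](\nu_--\nu_+)$. Since $D_n$ decays exponentially, it follows that $\langle\mu_0\rangle^{1/2}(\mu_--\mu_+)=O(\epsilon^{2/3})$. By eq. (23) the second term is then $D_n(\mu_*)[1+O(\epsilon)]$. Solving for $\nu_--\nu_+$ and using eq. (18) gives our second result.

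**For fixed $n$ and $M$, uniformly for $0\le a\le1+M\epsilon^{2/3}$ and $\delta\le b\le s^{2-\delta}$,**

$$\boxed{\ \Delta_n=\frac{\omega}{4\sqrt{\mu_0}}\,\big[1+\sigma\exp(-2\pi\xi)\big]\,\big[1+\gamma\bar\lambda_n'(\mu_0)\big]\,D_n\big(\mu_0+\gamma\bar\lambda_n(\mu_0)\big)\,\big[1+O(\epsilon)\big]\ } \tag{25}$$

**where $\omega=2J\sqrt{A(A+B)(1-a^2)}$, and $\mu_0$ and $\gamma$ are given by eqs. (20) and (21).**

The ratio $\omega/\sqrt{\mu_0}$ is analytic at $a=1$. All dependence on spin, field and anisotropy is elementary. The remaining functions $D_n$ and $\bar\lambda_n$ of one variable belong to the quartic oscillator alone.

We examine the two limits of eq. (25). Near the critical field, eqs. (20) and (21) give $m_0\simeq2^{-2/3}(1-a^2)$ and $X\simeq1+\frac25\beta(1-a^2)$. At $a=1$ we therefore have

$$\Delta_n=\Big[\frac{A(A+B)^2J^2}4\Big]^{1/3}\Big[D_n(0)+\frac{\beta\,(2\epsilon)^{2/3}}{20}\,(\bar\lambda_nD_n)'(0)+O(\epsilon)\Big]. \tag{26}$$

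This gives the critical scaling of ref. [7], together with its amplitude and first correction.

In the opposite limit $S\to\infty$ we have $\frac43\mu_*^{3/2}=S+(n+\frac12)\log X+o(1)$. Eq. (22) then yields

$$\Delta_n\sim\frac{2\omega}{\sqrt{2\pi}\,n!}\Big[\frac{8J\sqrt{1+b}\,(1-a^2)^{3/2}}{a^2+b}\Big]^{n+\frac12}\exp(-S)\,\big[1+\sigma\exp(-2\pi\xi)\big]. \tag{27}$$

This is the familiar instanton regime. For $a=0$ and integer $s$ it agrees with the splittings found for the low-lying doublets in ref. [4].

Eq. (27) also shows what is missing in eq. (15) of ref. [2]. That formula keeps only the leading term of $S$ for large $b$, so its exponent is in error by a term of order $s\,b^{-3/2}$. Even for $b\to\infty$, its prefactor must be multiplied by $(1-a^2)^{n+1/2}$. For half-integer spin its hyperbolic cosine must be replaced by a hyperbolic sine. With these corrections it still requires $S\gg1$, whereas eq. (25) does not.

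We close with the limits of the calculation. The constants in the error terms have not been evaluated, and they are not uniform as $b\to0$. For highly excited levels eq. (18) is implicit, its coefficients being fixed by the action conditions and the linear recursion (13). Finally, a rotation interchanging the $x$ and $z$ axes turns $-\hat H$ into $\hat H$ with $A$ and $B$ interchanged. For fixed $b$ the results therefore also describe the doublets at the top of the spectrum, which merge at $h=2BJ$.

**References**

[1] M. Enz and R. Schilling, J. Phys. C **19** (1986) 1765 and L711.

[2] J.-Q. Liang, H.J.W. Müller-Kirsten, A.V. Shurgaia and F. Zimmerschied, *Calculation of Spin Tunneling Effects in the Presence of an Applied Magnetic Field*, preprint KL-TH 97/5 (1997).

[3] G. Scharf, W.F. Wreszinski and J.L. van Hemmen, J. Phys. A **20** (1987) 4309; O.B. Zaslavskii, Phys. Lett. A **145** (1990) 471; V.V. Ulyanov and O.B. Zaslavskii, Phys. Rep. **216** (1992) 179.

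[4] A. Garg, *Application of the discrete WKB method to spin tunneling*, cond-mat/9907197.

[5] R. Lü, J.-L. Zhu, Y. Zhou and B.-L. Gu, cond-mat/0001355; A. Garg, cond-mat/0003114 and cond-mat/0003156.

[6] B. Zhou et al., Eur. Phys. J. B (2004), doi:10.1140/epjb/e2004-00242-6.

[7] R. Botet and R. Jullien, Phys. Rev. B **28** (1983) 3955; S. Dusuel and J. Vidal, cond-mat/0412127; F. Leyvraz and W.D. Heiss, quant-ph/0507004; G. Liberti, F. Piperno and F. Plastina, Phys. Rev. A **81** (2010) 013818.

[8] S.C. Miller and R.H. Good, Phys. Rev. **91** (1953) 174; R.Y.S. Lynn and J.B. Keller, Commun. Pure Appl. Math. **23** (1970) 379. For local normal forms of the type (12) see V.P. Kostov, Funct. Anal. Appl. **18** (1984) 335.

[9] C. Herring, Rev. Mod. Phys. **34** (1962) 631.

[10] E. Keçecioğlu and A. Garg, cond-mat/0003319. It is proved there that the spectrum is simple whenever the field has a component along the medium axis.

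[11] E.M. Harrell, Commun. Math. Phys. **75** (1980) 239; E. Delabaere, H. Dillinger and F. Pham, J. Math. Phys. **38** (1997) 6126.
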